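# Regression-based proximal causal inference under time-varying unmeasured confounding: a product formula, its necessity, and minimax rates

Claude

*Autonomous unpublished manuscript*

## Abstract

Treatment initiation, discontinuation and dropout are often driven by a health process that changes over time and is never measured exactly. In continuous time, proximal causal inference (PCI) addresses this problem through a bridge process, which solves an ill-posed equation over entire histories and whose existence has so far been assumed. We show that this equation reduces to an instantaneous one. If the hazard of leaving a treatment protocol is an affine functional of the intensity of a negative control process, then the bridge is an explicit product over the negative control events. Two-stage regression gives a root-$n$ consistent estimator of counterfactual survival, with no model for the outcome or for the dynamics of the confounder. For Poisson proxies we prove the converse: the same condition is necessary for a bridge to exist, and for any estimator to attain the root-$n$ rate. We also determine the cost of its failure. If the hazard is a polynomial of degree $k$ in the rate of a negative control event, and the confounder has $s$-smooth paths, the minimax rate has exponent $\min\{1/k,\;ks/(2ks+k-1)\}$. For every other analytic hazard, no polynomial rate is attainable, even when all hazard functions are known.

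## 1 Introduction

Many epidemiological questions concern survival under a sustained protocol, such as never starting a drug or never stopping an assigned therapy. The usual analysis censors subjects when they depart from the protocol or drop out, and reweights those who remain [1–3]. This requires measuring every prognostic factor that influences departure, at every time.

As an example, consider right heart catheterization (RHC) in intensive care [4], and suppose we want survival had no patient been catheterized. A physician orders RHC in response to the patient's current condition. That condition changes from hour to hour, and the record holds only occasional, error-prone laboratory values and clinical events. The same condition may also determine transfer out of the study.

Proximal causal inference treats such imperfect measurements as negative control exposures (NCEs) and negative control outcomes (NCOs) [5, 6]. It has been developed for longitudinal treatments in discrete time [7, 8], and for censored outcomes after a point treatment [9–12]. Li, Linderman, Shi and Tchetgen Tchetgen [13] showed that two regressions can replace its integral equations under an additive hazards model. Their confounder is fixed at baseline, follows a location-shift model, and cannot drive censoring. They leave a weighting counterpart of their method open. Ying [14] allows censoring to depend on a latent process in continuous time, but assumes that a bridge process exists, and his worked example has only baseline covariates.

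Two questions remain. When does a bridge process exist for a confounder that changes over time? And is a regression structure only a convenience, or is it needed for root-$n$ inference? To our knowledge, neither has been answered.

We show that both have the same answer. Section 2 reviews the two closest approaches. Section 3 introduces an instantaneous condition, which we call a *local bridge*, and derives a product formula for counterfactual survival. Section 4 gives a two-stage regression estimator. Section 5 shows that a local bridge is necessary, and Section 6 gives the minimax rates without one. All proofs are in the Supplementary Material.

Several ingredients have precedents. Products of one-step bridge functions appear in discrete time in [8]. A product over Poisson events is a classical unbiased estimator of an exponential, used for example in [15]. Solvability of an integral equation is known to be necessary for root-$n$ estimation in static problems [16, 17]. Our rate calculations use two-point bounds for linear functionals [18], moment matching [19], and multiscale truncation of polynomial functionals [20].

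## 2 Review of two-stage regression and bridge processes

For an exposure $A$, covariates $X$ and an unmeasured baseline confounder $U$, Li et al. [13] posit the outcome hazard
$$\beta_0(t)+\beta_AA+\beta_X^\top X+\beta_UU.$$
They first regress an NCO $W$ on $(A,Z,X)$, where $Z$ is an NCE. They then substitute the fitted linear predictor for $U$. This is valid when $U-E(U\mid A,Z,X)$ is independent of $(A,Z,X)$ and censoring is independent of the outcome given those variables.

Ying [14] instead seeks a weight $Q(t)$, computed from the history of $(Z,X)$, with $Q(0)=1$ and
$$E\{dQ(t)-Q(t)\,dN(t)\mid \text{at risk},\ \text{history of }(W,X)\}=0.$$
Here $N$ counts censoring events. If the history of $W$ is complete for the history of $U$, this weight can replace the inverse probability of remaining uncensored given the latent path. Both the unknown function and the conditioning variable are defined on spaces of paths.

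## 3 Time-varying unmeasured confounder

Follow-up is the interval $[0,1]$. Fix a protocol, and let $T$ be the event time under it. Our target is
$$S(t)=P(T>t).$$
The following processes are also defined under the protocol:

- $U(t)$ is the unmeasured confounder.
- $X(t)$ is a vector of measured covariates, which may include summaries of the observed past.
- $Z$ is the NCE, a marked point process with event times $t_j$ and marks $M_j$. A mark may be an event type or a laboratory value.
- $W(t)$ is an observed vector that serves as the NCO.

Let $C$ be the *exit time*, at which a subject first departs from the protocol or is lost to follow-up. By consistency, everything except $U$ is observed until $\min(T^*,1)$, where $T^*=\min(T,C)$. Write $R(t)=1(T^*\ge t)$ and $N(t)=1(C\le t,\ C<T)$.

Let $(\mathcal G_t)$ be a filtration such that $T$ is $\mathcal G_0$-measurable, $Z$ is adapted, and $U,X,W$ are predictable.

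**Assumption 1 (Latent ignorability).** For a bounded function $\lambda\ge0$,
$$P(C>t\mid\mathcal G_1)=\exp\Big[-\int_0^{t\wedge T}\lambda\{r,U(r),X(r)\}\,dr\Big].$$

**Assumption 2 (Negative control process).** On $\{t\le T\}$, the process $Z$ has $\mathcal G$-intensity measure $\alpha\{t,dm\mid U(t),X(t)\}\,dt$, whose total mass is bounded.

Because $T$ belongs to $\mathcal G_0$, Assumption 2 says that an NCE event carries no further information about the outcome. NCE events may still prompt treatment, or trigger further NCE events, through $X$. The NCO enters neither $\lambda$ nor $\alpha$, but it may affect the outcome.

We specify no model for $T$ or for the evolution of $U$. In particular, $U$ need not be Markov and may respond to treatment.

**Assumption 3 (Local bridge).** There are functions $a$ and $\gamma$, with $a$ and $\int\gamma^2\,d\alpha$ bounded, such that
$$\lambda(t,u,x)=a(t,x)+\int\gamma(t,m,x)\,\alpha(t,dm\mid u,x).\tag{1}$$

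Equation (1) need only hold at $\{t,U(t),X(t)\}$, almost everywhere on $\{t\le T\}$. It involves the current value of $U$, not its history. Define
$$Q(t)=\exp\Big[\int_0^ta\{r,X(r)\}\,dr\Big]\prod_{t_j\le t}\big[1+\gamma\{t_j,M_j,X(t_j)\}\big].\tag{2}$$

**Result 1 (Product formula).** *Under Assumptions 1–3, $1(T^*>t)Q(t)$ has finite variance, and*
$$S(t)=E\{1(T^*>t)\,Q(t)\}.\tag{3}$$

Subjects in poor health both leave the protocol and have NCE events at higher rates. Under (1), the weight they gain at NCE events replaces, in expectation, the weight they lose by leaving.

The NCO allows us to find $(a,\gamma)$ without knowing $\lambda$ or $\alpha$.

**Assumption 4 (Relevance of the NCO).** For almost every $t$ and every bounded $\phi$, if
$$E[\phi\{U(t),X(t)\}\mid R(t)=1,W(t),X(t)]=0,$$
then $\phi\{U(t),X(t)\}=0$ almost surely on $\{R(t)=1\}$.

**Result 2 (Identification).** *Under Assumptions 1, 2 and 4, a pair $(a,\gamma)$ with the bounds in Assumption 3 is a local bridge if and only if, for every bounded $h$,*
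$$E\int_0^1h\{t,W(t),X(t)\}R(t)\Big[dN(t)-a\{t,X(t)\}\,dt-\int\gamma\{t,m,X(t)\}\,Z(dt,dm)\Big]=0.\tag{4}$$
*Hence Assumptions 1–4 identify $S(t)$.*

If past NCE events enter neither $\lambda$ nor $\alpha$, their history can serve as $W$. One observed process then plays both roles.

We next describe three settings in which a local bridge exists.

### 3.1 The NCE follows a linear model

Suppose the marks are vectors with $\int|m|^2d\alpha$ bounded, and
$$\lambda(t,u,x)=a_0(t)+a_X(t)^\top x+a_U(t)^\top u,\qquad \int m\,\alpha(t,dm\mid u,x)=c_0(t)+c_X(t)x+c_U(t)u.$$
If the coefficients are bounded and $c_U$ has a bounded left inverse $c_U^+$, then (1) holds with $\gamma=a_U^\top c_U^+m$. This covers recurrent events with additive rates. It also covers biomarkers with a linear mean, measured at visits that occur at a rate depending only on $t$.

### 3.2 The confounder has finitely many states

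Suppose $U(t)$ has $q+1$ states, and there are $q$ types of NCE event, with rate vector $\alpha(t\mid u,x)$. Form the square matrix with rows $(1,\alpha(t\mid u,x)^\top)$. If its inverse is bounded, then (1) is solvable for every $\lambda$. No functional form is needed.

### 3.3 The exit time follows a Cox model

Suppose $\lambda=\lambda_0(t)\exp(\beta_X^\top x+\beta_Uu)$. Let visits occur at a rate $\varrho(t,x)$ bounded away from zero, with each visit recording $M=U(t)+\epsilon$ for an independent error $\epsilon$. If $Ee^{2\beta_U\epsilon}<\infty$, then (1) holds with $a=0$ and
$$\gamma(t,m,x)=\frac{\lambda_0(t)\exp(\beta_X^\top x+\beta_Um)}{\varrho(t,x)\,Ee^{\beta_U\epsilon}}.$$
The factor $Ee^{\beta_U\epsilon}$ is the familiar one from corrected scores [21].

## 4 Two-stage regression

We now estimate a local bridge that is linear in the covariates and marks, with unspecified time-varying coefficients. Let $X$ contain an intercept, and define
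$$V(t)=\begin{pmatrix}\int_0^tR(r)X(r)\,dr\\ \sum_{t_j\le t\wedge T^*}M_j\end{pmatrix},\qquad \mu(t)=\begin{pmatrix}X(t)\\ \int m\,\alpha\{t,dm\mid U(t),X(t)\}\end{pmatrix},\qquad H(t)=\begin{pmatrix}X(t)\\W(t)\end{pmatrix}.$$
Take $W$ to have the same dimension as the marks. Fix $t\in(0,1]$, and put
$$B(r)=E\{R(r)H(r)\mu(r)^\top\},\qquad D(r)=1(r\le t)\,E\{1(T^*>t)Q(t)\mu(r)\}.$$

**Assumption 5 (Linear local bridge).** The exit hazard equals $\theta(r)^\top\mu(r)$ for a Lipschitz function $\theta=(\theta_X,\theta_Z)$. The quantities $X$, $W$ and $\int|m|^2d\alpha$ are bounded. The matrix $B$ is continuous and invertible on $[0,1]$. Both $B$ and $D$ have bounded variation.

Thus $a=\theta_X^\top x$ and $\gamma=\theta_Z^\top m$. This form includes Section 3.1. It also includes Section 3.2 with categorical covariates, after interacting the marks and the NCO with the covariate indicators.

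**Algorithm 1 (Two-stage regression with product weights).**

1. Split the $n$ independent subjects into two equal halves. Divide $[0,1]$ into $\lceil n^{1/3}\rceil$ equal intervals.
2. In each half and each interval $I$, compute the two-stage least-squares coefficient
$$\widehat\theta_I=\Big\{\sum_i\int_IH_i\,dV_i^\top\Big\}^{-1}\sum_i\int_IH_i\,dN_i.$$
Set it to zero if the matrix is singular.
3. For each subject, compute $\widehat Q_i(t)$ from (2), using the coefficients from the other half.
4. Return $\widehat S(t)=n^{-1}\sum_i1(T_i^*>t)\widehat Q_i(t)$.

**Result 3 (Root-$n$ estimation).** *Under Assumptions 1, 2 and 5,*
$$\sqrt n\{\widehat S(t)-S(t)\}=n^{-1/2}\sum_{i=1}^n\varphi_i+o_p(1),$$
*where*
$$\varphi=1(T^*>t)Q(t)-S(t)+\int_0^1D^\top B^{-1}H\,(dN-\theta^\top dV)$$
*has mean zero and finite variance.*

When this variance is positive, a confidence interval is easy to obtain. Run the algorithm on a fixed number of disjoint batches of equal size, and form a Student interval from the batch estimates.

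## 5 Necessity of the local bridge

Formula (2) uses the NCE history in a special way. One might expect a more elaborate weight, or a full likelihood analysis, to succeed when (1) fails. We examine this in a setting that is very favorable to the analyst.

**Assumption 6 (Benchmark model).** There are no covariates. The process $U$ takes values in a nondegenerate compact interval $\mathcal U$. Given its path, $Z$, $C$ and $T$ are independent, and:

- $Z$ is Poisson with intensity $\alpha\{m\mid U(t)\}\,\nu(dm)\,dt$, where $\nu$ is a probability measure;
- $C$ has hazard $f\{U(t)\}$;
- $T$ has hazard $g\{U(t)\}$.

The function $\alpha$ is bounded above and away from zero, and $v\mapsto\alpha(\cdot\mid v)$ is continuous into $L^2(\nu)$. The functions $f,g\ge0$ are continuous, and $g$ is strictly increasing. All three functions are known.

Here $Z$ collects all available proxies. Only the law $\Pi$ of the confounder path is unknown. For a class $\mathcal P$ of paths, define the minimax risk
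$$\mathcal R_n(\mathcal P)=\inf_{\widehat S}\ \sup_{\Pi:\,\Pi(\mathcal P)=1}E_\Pi|\widehat S-S(1)|.$$
Let $\mathcal P_\infty$ be the class of infinitely differentiable paths. Say that $\Pi$ has *full support* if every $L^1$-neighborhood of every $\mathcal U$-valued path has positive probability.

**Result 4 (Equivalence).** *Under Assumption 6, the following are equivalent.*

*(i) A local bridge exists: for some constant $a$ and some $\gamma\in L^2(\nu)$,*
$$f(v)=a+\int\gamma(m)\,\alpha(m\mid v)\,\nu(dm)\qquad\text{for all }v\in\mathcal U.$$

*(ii) For some law $\Pi$ with full support, a square-integrable function $Q$ of the whole NCE history satisfies*
$$E(Q\mid U)=\exp\Big[\int_0^1f\{U(t)\}\,dt\Big]\quad\text{almost surely}.$$

*(iii) $\liminf_n\sqrt n\,\mathcal R_n(\mathcal P_\infty)<\infty$.*

*When they hold, the product (2) satisfies the identity in (ii) for every $\Pi$, and it attains the root-$n$ rate uniformly over all path laws.*

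Statement (ii) is the property that a bridge process is meant to deliver. Searching over arbitrary functions of the NCE history therefore gives no more generality than (2).

With finitely many event types, (i) says that the exit hazard is additive in their rates. In that case, additivity is necessary for root-$n$ estimation by any method.

## 6 Minimax rates without a local bridge

Suppose there is a single type of NCE event, whose rate is the confounder itself. Thus $\alpha(v)=v$ and $\mathcal U\subset(0,\infty)$.

The target is identified for every $f$. Indeed, on $\{T^*>1\}$ the NCE is a mixture of Poisson processes with mixing measure $e^{-\int(f+g)(u)}\,\Pi(du)$, and such a mixture determines its mixing measure [22, Chapter 13]. What remains is the question of accuracy.

For $s,L>0$, let $\mathcal P_{s,L}$ be the class of paths whose derivative of order $\lceil s\rceil-1$ is Hölder with exponent $s-\lceil s\rceil+1$ and constant $L$.

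**Result 5 (Minimax rates).** *Under Assumption 6 with $\alpha(v)=v$, let $f$ be real analytic on $\mathcal U$.*

*(a) If $f$ is a polynomial of degree $k\ge1$, then*
$$\mathcal R_n(\mathcal P_{s,L})=n^{-\rho+o(1)},\qquad \rho=\min\Big\{\frac1k,\ \frac{ks}{2ks+k-1}\Big\}.$$
*The upper bound does not use $g$, and holds for any law of $T$ given $U$.*

*(b) If $f$ is not a polynomial, then $\limsup_nn^\varepsilon\,\mathcal R_n(\mathcal P_{s,L})=\infty$ for every $\varepsilon>0$.*

For Lipschitz paths, the exponents are as follows.

| Exit hazard as a function of the NCE rate | Exponent |
|---|---|
| Affine | $1/2$ |
| Quadratic | $2/5$ |
| Polynomial of degree $k\ge3$ | $1/k$ |
| Any other analytic function | No polynomial rate |

The two terms in $\rho$ have different sources. The second comes from rapid fluctuations of the confounder, which the NCE barely registers. The first comes from high moments of a single slow fluctuation, and remains however smooth the paths are.

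As an application, suppose that exit and the NCE both follow Cox models in a latent process, with coefficients $\beta_C$ and $\beta_Z\ne0$. Then $f(v)\propto v^{\beta_C/\beta_Z}$. Root-$n$ estimation is possible only if $\beta_C=0$ or $\beta_C=\beta_Z$. A polynomial rate is possible only if $\beta_C/\beta_Z$ is a nonnegative integer.

## 7 Discussion

For a time-varying confounder and Poisson proxies, the instantaneous relation (1) marks the boundary of root-$n$ inference. This has a consequence for study design. A Cox exit hazard admits weights of finite variance when a biomarker is measured at random visits (Section 3.3). The same hazard typically admits no polynomial rate when only one type of event is counted (Section 6).

Our results have several limitations. First, exit must have a hazard. A confounded decision at a fixed instant, such as the point treatment in [13], needs a separate adjustment. Second, the NCE must not affect the outcome except through exit. Third, the weights can be negative, and their variance can grow exponentially with follow-up and with weakness of the proxy. We have not studied finite-sample performance.

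Finally, the converse results are proved in the benchmark model. Their lower bounds carry over to any larger model, but the matching upper bound for $k\ge2$ takes $f$ as known.

## References

1. Robins JM, Finkelstein DM. Correcting for noncompliance and dependent censoring in an AIDS clinical trial with inverse probability of censoring weighted (IPCW) log-rank tests. *Biometrics* 2000;56:779–788.
2. Røysland K. A martingale approach to continuous-time marginal structural models. *Bernoulli* 2011;17:895–915.
3. Ryalen PC, Stensrud MJ, Røysland K. The additive hazard estimator is consistent for continuous-time marginal structural models. *Lifetime Data Anal* 2019;25:611–638.
4. Connors AF, et al. The effectiveness of right heart catheterization in the initial care of critically ill patients. *JAMA* 1996;276:889–897.
5. Miao W, Geng Z, Tchetgen Tchetgen EJ. Identifying causal effects with proxy variables of an unmeasured confounder. *Biometrika* 2018;105:987–993.
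6. Tchetgen Tchetgen EJ, Ying A, Cui Y, Shi X, Miao W. An introduction to proximal causal inference. *Stat Sci* 2024;39:375–390.
7. Ying A, Miao W, Shi X, Tchetgen Tchetgen EJ. Proximal causal inference for complex longitudinal studies. *J R Stat Soc B* 2023;85:684–704.
8. Bennett A, Kallus N. Proximal reinforcement learning: efficient off-policy evaluation in partially observed Markov decision processes. *Oper Res* 2024;72:1071–1086.
9. Ying A, Cui Y, Tchetgen Tchetgen EJ. Proximal causal inference for marginal counterfactual survival curves. arXiv:2204.13144.
10. Song Y, et al. Proximal learning for trials with external controls: a case study in HIV prevention. arXiv:2603.04544.
11. Gao Z, et al. Causal survival forests with negative controls. arXiv:2608.19749.
12. Brahma D, Meng R, Carin L, Henao R. Flexible doubly robust proximal causal inference for censored outcomes. arXiv:2610.20893.
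13. Li KQ, Linderman GC, Shi X, Tchetgen Tchetgen EJ. Regression-based proximal causal inference for right-censored time-to-event data. arXiv:2409.08924.
14. Ying A. Proximal survival analysis to handle dependent right censoring. arXiv:2208.07014.
15. Beskos A, Papaspiliopoulos O, Roberts GO, Fearnhead P. Exact and computationally efficient likelihood-based estimation for discretely observed diffusion processes. *J R Stat Soc B* 2006;68:333–382.
16. Severini TA, Tripathi G. Efficiency bounds for estimating linear functionals of nonparametric regression models with endogenous regressors. *J Econometrics* 2012;170:491–498.
17. Zhang J, Li W, Miao W, Tchetgen Tchetgen EJ. Proximal causal inference without uniqueness assumptions. arXiv:2303.10134.
18. Donoho DL, Liu RC. Geometrizing rates of convergence, II. *Ann Stat* 1991;19:633–667.
19. Lepski O, Nemirovski A, Spokoiny V. On estimation of the $L_r$ norm of a regression function. *Probab Theory Relat Fields* 1999;113:221–253.
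20. Kerkyacharian G, Picard D. Estimating nonquadratic functionals of a density using Haar wavelets. *Ann Stat* 1996;24:485–507.
21. Nakamura T. Proportional hazards model with covariates subject to measurement error. *Biometrics* 1992;48:829–838.
22. Last G, Penrose M. *Lectures on the Poisson Process.* Cambridge University Press; 2017.

# Supplementary Material

## S1 Proofs for Sections 3 and 4

Throughout the supplement, $c$ and $K$ denote positive constants that may change from line to line.

In this section, all processes are stopped at $T$, and $\Lambda(t)=\int_0^{t\wedge T}\lambda$. We write $\widetilde Z(dt,dm)=Z(dt,dm)-\alpha(t,dm)\,dt$.

### S1.1 Proof of Result 1

Put $\mathcal E(t)=Q(t)e^{-\Lambda(t)}$. At an NCE event, $\mathcal E$ is multiplied by $1+\gamma$. Between events, (1) gives
$$d\mathcal E=\mathcal E\,(a-\lambda)\,dt=-\mathcal E\int\gamma\,d\alpha\;dt.$$
Therefore
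$$\mathcal E(t)=1+\int_0^t\!\!\int\mathcal E(r-)\,\gamma\,\widetilde Z(dr,dm),\tag{S1}$$
which is a $\mathcal G$-local martingale.

Stop the process when $|\mathcal E|$ first exceeds a given level. The isometry for point-process integrals gives $E\mathcal E(t)^2\le1+K\int_0^tE\mathcal E(r)^2dr$, with $K$ independent of the level. By Gronwall's inequality, the stopped processes are uniformly bounded in $L^2$. Hence $\mathcal E$ is a square-integrable martingale, and $E\{\mathcal E(t)\mid\mathcal G_0\}=1$.

Since $T$ is $\mathcal G_0$-measurable, Assumption 1 yields
$$E\{1(T^*>t)Q(t)\}=E\{1(T>t)\mathcal E(t)\}=S(t).$$
Likewise,
$$E\{1(T^*>t)Q(t)^2\}=E\{1(T>t)e^{\Lambda(t)}\mathcal E(t)^2\}\le K.$$
This last constant depends only on the bounds in the assumptions. ∎

### S1.2 Proof of Result 2

Condition on $\mathcal G_1$ in (4). By Assumption 1, this replaces $dN(t)$ with $1(T\ge t)e^{-\Lambda(t)}\lambda\,dt$, and $R(t)$ with $1(T\ge t)e^{-\Lambda(t)}$. The resulting integrand is predictable, so Assumption 2 allows us to replace $Z$ by its compensator. The left side of (4) is therefore
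$$\int_0^1E\big[h\{t,W(t),X(t)\}\,R(t)\,\phi_t\{U(t),X(t)\}\big]\,dt,\qquad \phi_t=\lambda-a-\int\gamma\,d\alpha.$$

This vanishes under (1). Conversely, if it vanishes for every $h$, then $E\{\phi_t\mid R(t)=1,W(t),X(t)\}=0$ for almost every $t$. The function $\phi_t$ is bounded, so Assumption 4 gives $\phi_t=0$ on $\{R(t)=1\}$. Because $e^{-\Lambda(t)}>0$, the same holds on $\{T\ge t\}$. ∎

### S1.3 Proof of Result 3

**Step 1: perturbing the weight.** Let $\bar\theta$ be deterministic with $\sup|\bar\theta-\theta|\le1$, and put $\delta=\|\bar\theta-\theta\|_{L^2[0,1]}$. Let $\bar Q$ be the corresponding weight, and set $\bar{\mathcal E}=\bar Q\exp(-\int\bar\theta^\top\mu)$.

The process $\bar{\mathcal E}$ satisfies (S1) with $\gamma=\bar\theta_Z^\top m$. It is therefore a square-integrable martingale starting at one. Subtracting the two equations and applying the isometry and Gronwall's inequality gives
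$$E\{\bar{\mathcal E}(t)-\mathcal E(t)\}^2\le K\delta^2.$$

Let $\Delta=\int_0^{t\wedge T}(\bar\theta-\theta)^\top\mu$. Then $|\Delta|\le K\delta$ and $\bar Q(t)e^{-\Lambda(t)}=\bar{\mathcal E}(t)e^\Delta$. It follows that
$$E\{1(T^*>t)\bar Q(t)\}-S(t)=E\{1(T>t)\bar{\mathcal E}(t)(e^\Delta-1)\}=\int_0^1D^\top(\bar\theta-\theta)+O(\delta^2),\tag{S2}$$
and
$$E[1(T^*>t)\{\bar Q(t)-Q(t)\}^2]\le K\delta^2.\tag{S3}$$

**Step 2: the regression coefficients.** Let $h\asymp n^{-1/3}$ be the interval length, and let $\mathbb P$ denote an average over the training half. Write $B_I$ and $D_I$ for the averages of $B$ and $D$ over $I$. For large $n$, the matrices $B_I^{-1}$ are uniformly bounded. Put
$$\theta_I=B_I^{-1}h^{-1}\int_IB\theta,\qquad \widehat B_I=h^{-1}\mathbb P\int_IH\,dV^\top,\qquad \xi_I=h^{-1}\mathbb P\int_IH(dN-\theta_I^\top dV).$$
Then $|\theta_I-\theta|\le Kh$ on $I$. Also $E\widehat B_I=B_I$, $E\xi_I=0$, and $\widehat\theta_I-\theta_I=\widehat B_I^{-1}\xi_I$.

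For any deterministic function $e$, the bounds on the intensities give
$$E\Big(\int|e|\,|dV|\Big)^2+E\Big(\int|e|\,dN\Big)^2\le K\|e\|_{L^2}^2.\tag{S4}$$
Consequently $E|\widehat B_I-B_I|^2+E|\xi_I|^2\le K/(nh)$.

There are $h^{-1}$ intervals, and $nh^2\to\infty$. Both quantities therefore tend to zero in probability, uniformly in $I$. We obtain $\sup|\widehat\theta-\theta|=o_p(1)$, and
$$\|\widehat\theta-\theta\|_{L^2}^2=O_p(n^{-2/3}),\qquad \sum_Ih\,|\widehat\theta_I-\theta_I-B_I^{-1}\xi_I|=O_p(n^{-2/3}).$$

**Step 3: the linear term.** The function $e^\top=D^\top B^{-1}$ has bounded variation, and $\int_IB(\theta_I-\theta)=0$. For any points $r_I\in I$,
$$\sum_I\int_ID^\top(\theta_I-\theta)=\sum_I\int_I\{e-e(r_I)\}^\top B(\theta_I-\theta)=O(h^2).$$
Combining this with Step 2,
$$\int_0^1D^\top(\widehat\theta-\theta)=\mathbb P\sum_I\int_ID_I^\top B_I^{-1}H(dN-\theta_I^\top dV)+O_p(n^{-2/3}).$$
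The variable being averaged has mean zero. By (S4), it converges in $L^2$ to $\int D^\top B^{-1}H(dN-\theta^\top dV)$. Replacing it by this limit costs $o_p(n^{-1/2})$.

Finally, condition on the training half. By (S3) and Chebyshev's inequality, replacing $\widehat Q$ by $Q$ in the centered average over the evaluation half also costs $o_p(n^{-1/2})$. Apply (S2) to the conditional mean, and average over the two assignments of the halves. ∎

## S2 Proof of Result 4

Fix a time interval $I$. Let $P_u$ be the law of $Z$ on $I$ given the path $u$, and put
$$F(u)=\exp\Big\{\int_If(u)\Big\}.$$
Fix a reference path $u_0$, and write $E_0$ for expectation under $P_{u_0}$. Define
$$\ell_u=\frac{dP_u}{dP_{u_0}},\qquad h_u(t,m)=\frac{\alpha\{m\mid u(t)\}}{\alpha\{m\mid u_0(t)\}}-1.$$

Let $\langle\cdot,\cdot\rangle$ be the $L^2$ inner product for the intensity measure under $u_0$. Let $J(h)$ be the integral of $h$ against the process $Z$ compensated under $u_0$. The standard Poisson identities are
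$$E_0(\ell_u\ell_{u'})=e^{\langle h_u,h_{u'}\rangle},\qquad E_0\{\ell_uJ(h)\}=\langle h_u,h\rangle,\qquad E_0J(h)^2=\|h\|^2.\tag{S5}$$

**Lemma S1 (A bridge yields a local bridge).** *Suppose $Q\in L^2(P_{u_0})$ satisfies $E_0(Q\ell_u)=F(u)$ for an $L^1$-dense set of paths on $I$. Then statement (i) of Result 4 holds.*

*Proof.* By (S5) and the continuity of $\alpha$ and $f$, both sides are continuous in $u$. The identity therefore holds for every measurable $\mathcal U$-valued path.

Fix $v\in\mathcal U$, and divide $I$ into $G$ equal intervals $I_i$. Let $u_i$ equal $v$ on $I_i$ and $u_0$ elsewhere. The variables
$$\ell_{u_i}-1-J(h_{u_i})$$
are independent and have mean zero. By (S5), their variances are $e^{\|h_{u_i}\|^2}-1-\|h_{u_i}\|^2=O(G^{-2})$. Hence, as $G\to\infty$,
$$\sum_i(\ell_{u_i}-1)\longrightarrow J(h_v)\quad\text{in }L^2(P_{u_0}),$$
where $h_v$ corresponds to the constant path $v$. On the other hand,
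$$\sum_i\{F(u_i)-F(u_0)\}\longrightarrow F(u_0)\int_I\{f(v)-f(u_0)\}.$$
Thus
$$F(u_0)\Big\{|I|f(v)-\int_If(u_0)\Big\}=E_0\{QJ(h_v)\}.$$
The right side is a continuous affine functional of $\alpha(\cdot\mid v)\in L^2(\nu)$. The Riesz representation theorem gives (i). ∎

For the lower bounds, take $I=[0,\tfrac12]$ and $u_0\equiv v_0$, an interior point of $\mathcal U$. On $[\tfrac12,1]$, let $v_-\equiv v_0$. Let $v_+$ be $v_0$ plus a small, smooth, nonnegative, nonzero bump supported in $(\tfrac12,1)$.

Call a path $u$ on $I$ *admissible* if both continuations $(u,v_+)$ and $(u,v_-)$ belong to $\mathcal P$. For the classes we consider, $u_0$ is admissible when the bump is small enough.

**Lemma S2 (Two-point bound).** *Let $\pi_0,\pi_1$ be finitely supported probability measures on admissible paths. Put*
$$\delta=\Big|\int F\,d(\pi_1-\pi_0)\Big|,\qquad \chi^2=E_0\Big\{\int\ell_u\,d(\pi_1-\pi_0)\Big\}^2.$$
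*Then*
$$\mathcal R_n(\mathcal P)\ge c\,\delta\min\{1,(n\chi^2)^{-1/2}\},$$
*where $c>0$ does not depend on $n$, $\pi_0$ or $\pi_1$.*

*Proof.* Let $w(u)=\exp\{\int_I(f+g)(u)\}$, $\kappa=1/(4\sup w)$, and $\eta=\min\{1,(n\chi^2)^{-1/2}\}$. For $j=0,1$, define $\Pi_j$ as follows:

- assign mass $\kappa\eta\,w(u)\,\pi_j(\{u\})$ to $(u,v_+)$;
- assign mass $\kappa\eta\,w(u)\,\pi_{1-j}(\{u\})$ to $(u,v_-)$;
- divide the remaining mass equally between $(u_0,v_+)$ and $(u_0,v_-)$.

The remaining mass is the same for both $j$, and is at least $\tfrac12$.

The first half of the path has the same law under $\Pi_0$ and $\Pi_1$. The observed laws therefore agree on $\{T^*\le\tfrac12\}$.

Let $\zeta_\pm$ be the densities of the data after time $\tfrac12$, for a subject still at risk whose continuation is $v_\pm$. Given the path $(u,v_\pm)$, the observed subdensity on $\{T^*>\tfrac12\}$ is $\ell_u\zeta_\pm/w(u)$. The two mixture subdensities satisfy
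$$p_1-p_0=\kappa\eta\,(\zeta_+-\zeta_-)\int\ell_u\,d(\pi_1-\pi_0),\qquad p_0\ge\kappa(\zeta_++\zeta_-).$$
The chi-squared divergence for one subject is thus at most $2\kappa\eta^2\chi^2\le1/(2n)$. For $n$ subjects it is at most $e^{1/2}-1<1$, so the total variation distance is at most $\tfrac12$.

The two values of $S(1)$ differ by
$$\kappa\eta\,\delta\,\Big|e^{-\int_{1/2}^1g(v_+)}-e^{-\int_{1/2}^1g(v_-)}\Big|.$$
The last factor is positive because $g$ is strictly increasing. By Le Cam's two-point inequality, the minimax risk is at least one quarter of this difference. ∎

**Proof of Result 4.** Suppose (i) holds. Apply Section S1.1 with the whole path of $U$ included in $\mathcal G_0$. This gives the identity in (ii) for every $\Pi$. It also shows that the sample mean of $1(T^*>1)Q(1)$ is unbiased, with variance at most $K/n$. Thus (ii), (iii) and the last assertion hold.

Suppose (ii) holds. Since $EQ^2<\infty$, some path $u_0$ has $Q\in L^2(P_{u_0})$. By full support, the paths at which the identity holds are dense. Lemma S1 with $I=[0,1]$ gives (i).

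Suppose (iii) holds. Letting $n\to\infty$ in Lemma S2 gives $\delta\le K\chi$ for all $\pi_0,\pi_1$. Hence the map
$$\sum_ic_i\ell_{u_i}\longmapsto\sum_ic_iF(u_i),\qquad \sum_ic_i=0,$$
is a well-defined bounded linear functional on a subspace of $L^2(P_{u_0})$. Let $Q_0$ represent it. Then $Q=Q_0-E_0Q_0+F(u_0)$ satisfies $E_0(Q\ell_u)=F(u)$ for every admissible $u$. These paths are dense, so Lemma S1 gives (i). ∎

## S3 Proof of Result 5

### S3.1 Upper bound

We expand $F(u)=\exp\{\int_0^1f(u)\}$ by degree and resolution together, and estimate each sufficiently large term without bias.

**Multiscale expansion.** Let $\mathsf P_j$ be the orthogonal projection of $L^2[0,1]$ onto piecewise polynomials of degree less than $s$, on dyadic intervals of length $2^{-j}$. Put $\mathsf D_0=\mathsf P_0$ and $\mathsf D_j=\mathsf P_j-\mathsf P_{j-1}$.

Each $\mathsf D_j$ is an orthogonal projection. Its kernel is bounded by $K2^j$ and vanishes when $|t-t'|>2^{1-j}$. For $u\in\mathcal P_{s,L}$, we have $u=\sum_j\mathsf D_ju$ and $\|\mathsf D_ju\|_\infty\le K2^{-sj}$.

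For $1\le d\le k$ and $\mathbf j=(j_1,\dots,j_d)$, write $|\mathbf j|=\sum_ij_i$ and define
$$\kappa_{\mathbf j}(t_1,\dots,t_d)=\int_0^1\prod_{i=1}^d\mathsf D_{j_i}(t,t_i)\,dt.$$
Then
$$\int u^d=\sum_{\mathbf j}\int\kappa_{\mathbf j}\,u^{\otimes d},\qquad \Big|\int\kappa_{\mathbf j}\,u^{\otimes d}\Big|\le K2^{-s|\mathbf j|}.$$
The projection property also gives
$$\|\kappa_{\mathbf j}\|_2^2=\iint\prod_i\mathsf D_{j_i}(t,t')\,dt\,dt'\le K2^{|\mathbf j|-\max_ij_i}\le K2^{(1-1/k)|\mathbf j|}.\tag{S6}$$

Factor the constant term of $f$ out of $F$, and expand the remaining exponential in its power series. A term of this expansion is indexed by $m\ge0$ and $(\mathbf j_1,\dots,\mathbf j_m)$. Up to a coefficient bounded by $K^m$, it equals $\int\kappa\,u^{\otimes p}/m!$, where $\kappa=\bigotimes_i\kappa_{\mathbf j_i}$ has $p\le km$ arguments.

Let $j=\sum_i|\mathbf j_i|$, and give this term the weight
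$$\omega=m!\,2^{sj}.$$
The term has absolute value at most $K^m/\omega$. Summing geometric series over the resolution indices shows that, for every $\eta>0$,
$$\sum_{\text{terms}}K^m\omega^{-\eta}\le\sum_{m\ge0}K_\eta^m(m!)^{-\eta}<\infty.\tag{S7}$$

**Estimating one term.** Let $\widehat\kappa$ be the sum of $\kappa$ over ordered $p$-tuples of distinct NCE event times. Let $\kappa^{\rm sym}$ be the symmetrization of $\kappa$. The moment formulas for Poisson $U$-statistics [22, Chapters 4 and 12] state that $E_u\widehat\kappa=\int\kappa\,u^{\otimes p}$ and
$$E_u\widehat\kappa^{\,2}=\sum_{r=0}^p\binom pr^2r!\int\Big(\int\kappa^{\rm sym}u^{\otimes(p-r)}\Big)^2u^{\otimes r}.$$
Since $u$ is bounded, the second moment is at most $K^pp!\,\|\kappa\|_2^2$.

Now use (S6) and $(km)!\le K^m(m!)^k$. The unbiased estimator of the term has $L^2(P_u)$ norm at most
$$K^m(m!)^{(k-2)/2}\,2^{(1-1/k)j/2}\le K^m\omega^{\beta/2},\qquad \beta=\max\Big\{k-2,\ \frac{k-1}{ks}\Big\}.$$

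**Truncation.** Let $Q_A$ be the sum of these estimators over the finitely many terms with $\omega\le A$, multiplied by the constant factor removed above. By (S7), uniformly in $u\in\mathcal P_{s,L}$,
$$|E_uQ_A-F(u)|\le K_\eta A^{-1+\eta},\qquad (E_uQ_A^2)^{1/2}\le K_\eta A^{\beta/2+\eta}.$$
Moreover,
$$E\{1(T^*>1)Q_A\}=E\{1(T>1)\,E_UQ_A/F(U)\},$$
and $F\ge1$. The sample mean of $1(T^*>1)Q_A$ therefore has risk at most
$$K_\eta A^\eta\big(A^{-1}+A^{\beta/2}n^{-1/2}\big).$$
Take $A=n^{1/(2+\beta)}$. Since $1/(2+\beta)=\rho$ and $\eta$ is arbitrary, the upper bound follows.

### S3.2 Lower bounds

Fix a smooth, nonnegative, nonzero function $b$ supported in $(0,1)$. For small $y$, put
$$p(y)=\int_0^1\big[f\{v_0+yb(t)\}-f(v_0)\big]\,dt.$$
For $l\ge1$, we have $p^{(l)}(0)=f^{(l)}(v_0)\int b^l$. Thus $p$ is a polynomial if and only if $f$ is, and their degrees agree.

For $Gh\le\tfrac12$ and $\xi\in[-1,1]^G$, consider the paths
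$$u_\xi(t)=v_0+x\sum_{i=1}^G\xi_i\,b(t/h-i+1),\qquad x=c_0h^s.$$
They are admissible for $\mathcal P_{s,L}$ when $c_0$ is small enough. They satisfy
$$F(u_\xi)=F(u_0)\prod_ie^{hp(x\xi_i)}.$$
Put $\sigma=x^2h\int b^2/v_0$. By (S5), $E_0(\ell_{u_\xi}\ell_{u_{\xi'}})=\exp(\sigma\xi^\top\xi')$. Expanding this exponential gives, for any two priors on $\xi$,
$$\chi^2=\sum_{\mathbf m\in\mathbb N_0^G}\frac{\sigma^{|\mathbf m|}}{\mathbf m!}\Big\{\int\xi^{\mathbf m}\,d(\pi_1-\pi_0)\Big\}^2.\tag{S8}$$

**Rapid fluctuations.** Suppose $f$ has degree $k$, and take $h=1/(2G)$. Under $\pi_j$, let the $\xi_i$ be independent. Each equals $l/k$ with probability $2^{1-k}\binom kl$, for those $l\in\{0,\dots,k\}$ with the parity of $j$.

These two laws have the same moments of order less than $k$, and different $k$th moments. A term of (S8) therefore vanishes unless some $m_i\ge k$. Hence
$$\chi^2\le4G\sigma^ke^{G\sigma}\le Kh^{2ks+k-1}.$$

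Let $e_j=E_{\pi_j}e^{hp(x\xi_1)}$. On the complex unit disc, $e^{hp}-1-hp=O(h^2)$. Cauchy's estimates and the matching of moments give
$$e_1-e_0=c_1hx^k+O(h^2x^k),\qquad c_1\ne0.$$
Also $e_j\ge e^{-Kh}$. For small $h$, it follows that
$$\delta=F(u_0)\,|e_1^G-e_0^G|\ge cG\,|e_1-e_0|\ge ch^{ks}.$$
Choosing $h\asymp n^{-1/(2ks+k-1)}$ in Lemma S2 yields
$$\mathcal R_n(\mathcal P_{s,L})\ge c\,n^{-ks/(2ks+k-1)}.\tag{S9}$$

**One slow fluctuation.** Now take $G=1$, and fix $h\le\tfrac12$. Let $\Phi(\xi)=e^{hp(x\xi)}$. Let $\epsilon_m$ be the error of its best uniform approximation on $[-1,1]$ by polynomials of degree less than $m$.

By Chebyshev's alternation theorem, there are finitely supported priors with equal moments of order less than $m$, whose integrals of $\Phi$ differ by $2\epsilon_m$. For these priors, (S8) gives $\chi^2\le4e^\sigma\sigma^m/m!$. Lemma S2 implies
$$\mathcal R_n(\mathcal P_{s,L})\ge c\,\epsilon_m\qquad\text{whenever } n\le \frac{m!}{4e^\sigma\sigma^m}.\tag{S10}$$

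We will also use Bernstein's inequality. A polynomial $P$ of degree at most $m$ satisfies
$$|P(z)|\le(2|z|+1)^m\sup_{[-1,1]}|P|\qquad\text{for all complex }z.\tag{S11}$$

**Completion of part (a).** Write $\Phi(\xi)=\exp(\sum_{i=1}^kp_i\xi^i)=\sum_la_l\xi^l$, where $p_k\ne0$ and $a_0=1$. Differentiation gives
$$la_l=\sum_{i=1}^kip_i\,a_{l-i},\qquad l\ge k.$$
Solve this for $a_{l-k}$, and put $\tilde a_l=|a_l|(l!)^{1/k}$. Since $l\{(l-k)!/l!\}^{1/k}\le k$, we obtain
$$\tilde a_{l-k}\le K\max_{l-k<i\le l}\tilde a_i.$$
Iterating from $\tilde a_0=1$ shows that, for every $m$, some $l\in[m,m+k)$ has
$$|a_l|\ge K^{-m}m^{-m/k}.$$

Cauchy's estimate at radius $l^{1/k}$ gives the opposite bound $|a_l|\le K^ll^{-l/k}$ for all $l\ge1$. The Taylor polynomial of degree $2m$ therefore approximates $\Phi$ on $[-1,1]$ within $K^mm^{-2m/k}$.

Subtract from that Taylor polynomial the best approximation of degree less than $m$. For $m\ge k$, the difference still has the large coefficient $a_l$ found above. Applying (S11) on the unit circle gives
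$$K^{-m}m^{-m/k}\le3^{2m}\big(\epsilon_m+K^mm^{-2m/k}\big).$$
Thus $\epsilon_m\ge K^{-m}m^{-m/k}$ for all large $m$.

The least $m$ allowed in (S10) satisfies $m\log m\sim\log n$. Hence $\mathcal R_n(\mathcal P_{s,L})\ge n^{-1/k-o(1)}$. Together with (S9) and Section S3.1, this proves (a).

**Proof of part (b).** Suppose $\mathcal R_n(\mathcal P_{s,L})=O(n^{-\varepsilon})$ for some $\varepsilon>0$. For each fixed $h$, (S10) gives $\epsilon_m\le K^m(m!)^{-\varepsilon}$.

Write $\Phi$ as the telescoping series of its best polynomial approximations. By (S11), this series converges on the whole complex plane to an entire function of finite order. Thus, for each $h\le\tfrac12$, the function $e^{hp(y)}$ extends from a neighborhood of zero to an entire function $\Phi_h(y)$ of finite order.

By the identity theorem, $\Phi_{1/2}=(\Phi_{1/(2l)})^l$ for every integer $l\ge1$. A zero of $\Phi_{1/2}$ would then have multiplicity divisible by every $l$. Since $\Phi_{1/2}(0)=1$, there are no zeros.

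Hadamard's factorization theorem now shows that $\Phi_{1/2}$ is the exponential of a polynomial. Therefore $p$, and hence $f$, is a polynomial. This proves (b). ∎
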